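\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\I}{\mathbf{I}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Asymptotics of Inversion Sequences Avoiding 100 or 010}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among the patterns of length three, 100 and 010 were the last for which the avoiding inversion sequences were counted. The known counts are recurrences, and they do not show how fast the two sequences grow. In this paper we find an asymptotic equivalent for the pattern 100, including its multiplicative constant. It has the shape of Dobi\'nski's formula for the Bell numbers, with two stretched exponential factors. For the pattern 010 we determine the number of avoiders of length $n$ up to a factor $\exp(o(\sqrt n))$.
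\end{abstract}

\section{Overview}

Let $\I_n$ be the set of \emph{inversion sequences} of length $n$, that is, integer sequences $e=(e_1,\ldots,e_n)$ with $0\le e_i<i$. Such a sequence \emph{avoids} a word $p$ if none of its subsequences is order isomorphic to $p$. We write $\I_n(p)$ for the set of avoiders.

Corteel, Martinez, Savage and Weselcouch \cite{CMSW} counted $\I_n(p)$ for ten of the thirteen patterns of length three and left 120, 100 and 010 open. The pattern 120 was treated independently by Mansour and Shattuck \cite{MS}. For 100, Kotsireas, Mansour and Y\i ld\i r\i m \cite{KMY} later found a generating tree and a functional equation in three variables. For 010, Testart \cite{Testart} found a recurrence in three indices. Summaries appear in \cite{BB,Pantone}. As far as we know, the only published asymptotic statement about these last two sequences is that they grow faster than any exponential \cite{Testart}.

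A useful comparison is the pattern 011. Its avoiders are counted by the Bell numbers \cite{CMSW}, which satisfy Dobi\'nski's formula $B_n=\E^{-1}\sum_k k^n/k!$.

In Section 2 we consider {\bf 100} and prove the {\bf asymptotic Dobi\'nski formula}
\[
|\I_n(100)|\sim C_0\sum_{k\ge1}\frac{k^n}{k!}\,(4\E)^k\exp\bigl(-\gamma_1k^{1/2}+\gamma_2k^{1/3}\bigr).
\]
All three constants are given by explicit integrals.

In Section 3 we consider {\bf 010} and prove that, if $a\log(a/\E)=n$, then
\[
|\I_n(010)|=\Bigl(\frac a\E\Bigr)^{n}\exp\Bigl(a-\sqrt{\tfrac n{72}}\,\bigl(2\log n+7\log\log n+3\log2-29+o(1)\bigr)\Bigr).
\]
This second estimate is not an asymptotic equivalent.

For each pattern we begin with a description of the avoiders, which gives a transfer operator with slowly varying coefficients. It also gives an exact equation with a single auxiliary variable. Using an Airy profile to follow a slowly varying recurrence is an idea of Elvey Price, Fang and Wallner \cite{EFW}. For 100 that profile has to be continued into a parabolic cylinder function, and we control the error by a spectral gap, as in the adiabatic theorem \cite{Kato}. Table~\ref{tab} summarizes the results.

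\begin{table}[h]
\centering
\begin{tabular}{lllll}
\hline
Pattern $p$ & exact equation & asymptotics & error factor & $\log(|\I_n(p)|/B_n)\sim$\\
\hline
100 & \eqref{charlier} & Theorem \ref{thm100} & $1+o(1)$ & $(1+\log4)\,n/\log n$\\
010 & \eqref{lambert} & Theorem \ref{thm010} & $\exp(o(\sqrt n))$ & $n/\log n$\\
\hline
\end{tabular}
\caption{Inversion sequences avoiding 100 or 010.}\label{tab}
\end{table}

Throughout, $a$ is a large real parameter, $x=1/a$, and $(b)_d=b(b-1)\cdots(b-d+1)$. The letter $C$ denotes a large constant that may change from line to line, and $f\asymp g$ means $g/C\le f\le Cg$. Estimates are uniform in the stated ranges. Vectors carry the Euclidean norm and are extended by zero. All other notation is local to its section.

\section{Avoiding {\bf 100}: an asymptotic Dobi\'nski formula}

\subsection{The constants}

For real $z$, let $\nu(z)>0$ be the lowest eigenvalue of
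\begin{equation}\label{ode}
-\Phi''+\Bigl(\frac{(\xi+z)^2}4-\frac12\Bigr)\Phi=\nu\Phi\quad(\xi>0),\qquad \Phi(0)=0.
\end{equation}
Equivalently, $\nu(z)$ is the least $\nu$ for which the parabolic cylinder function $D_\nu$ vanishes at $z$. Let $\Phi_z$ be the positive eigenfunction with $\int_0^\infty\Phi_z^2=1$. For example, $\nu(0)=1$ and $\Phi_0=(2/\pi)^{1/4}\xi\E^{-\xi^2/4}$. Let $-\omega=-2.338\ldots$ be the largest zero of the Airy function, and put $\kappa=2^{4/3}\omega$ and $Z=\max(1,z)$.

For $z\ge1$, the substitution $\xi=(2/z)^{1/3}y$ turns the operator in \eqref{ode} into
\[
\frac{z^2}4-\frac12+\Bigl(\frac z2\Bigr)^{2/3}\bigl(-\partial_y^2+y+sy^2\bigr),\qquad s=\tfrac14(2/z)^{4/3}.
\]
For bounded $s\ge0$, the last operator has potential at least $y$ and a simple, uniformly isolated lowest eigenvalue. By the maximum principle its ground state decays faster than any exponential, uniformly in $s$. Differentiating the eigenvalue equation gives the same bound inductively for all derivatives in $s$ and $y$. Hence, for fixed $i,m$ and all $z\ge-3$,
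\begin{equation}\label{decay}
\partial_z^i\partial_\xi^m\Phi_z(\xi)=O\bigl(Z^{1/6+m/3-i}\exp(-Z^{1/3}\xi)\bigr).
\end{equation}
It also follows that $\nu=z^2/4+\omega(z/2)^{2/3}-1/2+O(z^{-2/3})$ as $z\to\infty$, and that this expansion may be differentiated. Thus
\begin{equation}\label{Nexp}
N(z):=\log\frac{4\nu(z)}{z^2}=\kappa z^{-4/3}-2z^{-2}+O(z^{-8/3}).
\end{equation}
We can therefore define
\begin{gather*}
\gamma_1=\int_0^\infty N(z)\,dz,\qquad
\gamma_2=\omega\Bigl(3^{5/3}+2\int_0^1\frac{d\delta}{(\delta(4-\delta))^{1/3}}\Bigr),\\
\gamma_0=\lim_{X\to\infty}\Bigl(\int_0^XzN(z)\,dz-\tfrac32\kappa X^{2/3}+2\log X\Bigr),\qquad
C_0=\sqrt3\,(2\E)^{-7/6}\,\E^{\gamma_0/3}.
\end{gather*}

\begin{theorem}\label{thm100}
As $n\to\infty$,
\[
|\I_n(100)|\sim C_0\sum_{k\ge1}\frac{k^n}{k!}\,(4\E)^k\exp\bigl(-\gamma_1k^{1/2}+\gamma_2k^{1/3}\bigr).
\]
Equivalently, let $\Psi(a)=a\log(4\E^2/a)-\gamma_1a^{1/2}+\gamma_2a^{1/3}$ and let $a_n$ be the large solution of $-a\Psi'(a)=n$. Then $|\I_n(100)|\sim C_0\,a_n^{\,n}\,\E^{\Psi(a_n)}/\sqrt{\log n}$.
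\end{theorem}

The proof needs two identities. Write \eqref{ode} as $\Phi''=V\Phi$. Then $(\Phi^2)'''=4V(\Phi^2)'+2V'\Phi^2$, so integration by parts gives $\int(2f'V+fV')\Phi^2=f(0)\Phi'(0)^2$ for $f=1,\xi,\xi^2$. Differentiating the Rayleigh quotient in $z$ gives $\nu'=\int V'\Phi^2$. These relations determine the first three moments of $\Phi^2$, and they yield
\begin{gather}
\Phi_z'(0)^2=\nu'(z)=\tfrac12\int(\xi+z)\Phi_z^2,\label{HF}\\
B(z):=\int\Bigl(\frac{\xi\Phi_z\Phi_z''}2+\frac{(z+\xi)\xi^2\Phi_z^2}8\Bigr)=\frac{(8\nu+4+z^2)\nu'-6z\nu-3z}{24}.\label{B}
\end{gather}
In particular $\nu'(0)=\sqrt{2/\pi}$. By \eqref{decay}, $B(z)=O(Z^{1/3})$.

\subsection{Counting by records}

Call an entry a \emph{record} if it is at least as large as every earlier entry.

\begin{observation}
An inversion sequence avoids $100$ if and only if its non-records are distinct.
\end{observation}

Let $A_{n,k}$ be the number of $e\in\I_n(100)$ with $k$ records, and let $A_k(x)=\sum_nA_{n,k}x^n$. Given a prefix, call a value \emph{free} if it lies below the maximum and is not the value of a non-record. Suppose that $b$ values are free just before the $j$th record. Choosing that record amounts to choosing the new number $c\in\{b,\ldots,j-1\}$ of free values. A run of non-records that leaves $b'$ free values can then be chosen in $c!/b'!$ ways. This regroups the succession rule of \cite{KMY}, and it gives
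\begin{equation}\label{G}
A_k(x)=(G_1\cdots G_k\mathbf 1)(0),\qquad
(G_jf)(b)=\sum_{c=b}^{j-1}\sum_{b'=0}^c\frac{c!}{b'!}\,x^{1+c-b'}f(b').
\end{equation}
Taking differences shows that $g=G_jf$ is the unique solution of
\begin{equation}\label{green}
(a+b)g(b)-ag(b+1)-bg(b-1)=f(b)\quad(0\le b<j),\qquad g(j)=0.
\end{equation}
The Charlier polynomials $\mathcal C_b(u)=\sum_i\binom bi(u)_i(-x)^i$ are eigenfunctions of this difference operator with eigenvalue $u$. So $\mathcal C_b=\mathcal C_j+u(G_j\mathcal C)(b)$ for $b<j$, and iteration gives an identity that determines all the $A_k$:
\begin{equation}\label{charlier}
\sum_{k\ge0}A_k(x)\,u^k\,\mathcal C_{k+1}(u)=1.
\end{equation}
For example, $A_1=x$, $A_2=2x^2+x^3$ and $A_3=5x^3+9x^4+7x^5+2x^6$.

For the asymptotics we conjugate \eqref{green} by $w(b)=\prod_{i=0}^{b-1}\frac{a+i}{2a}$. Put
\[
p(b)=\frac{a+b}2,\qquad q(b)=\frac{2ab}{a+b-1},\qquad u(b)=p(b)-q(b).
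\]
With $\Delta$ denoting the central second difference, the conjugated operator is
\[
(M_j\psi)(b)=-p(b)\Delta\psi(b)+u(b)\psi(b-1).
\]
We let it act on vectors indexed by the larger set $\Omega_j=\{b\in\mathbb Z:-\sqrt a\le b<j\}$. Summation by parts gives
\begin{equation}\label{form}
\ip{M_j\psi}\psi=\sum_b\frac{p(b)+q(b+1)}2\bigl(\psi(b+1)-\psi(b)\bigr)^2+\sum_b\frac{u(b)+u(b+1)}2\psi(b)^2.
\end{equation}
The weights in the first sum exceed $a/5$, and $u$ is convex. Since $q(0)=0$, the matrix $M_j$ is block triangular, and its block on $b<0$ is invertible by \eqref{form}. Let $T_jf=M_j^{-1}(f|_{\Omega_j})$. On the coordinates $b\ge0$, the map $T_j$ acts as the nonnegative matrix $w^{-1}G_jw$, whatever the other coordinates of $f$ are.

\subsection{Approximate eigenvectors}

For $0\le j\le a+2\sqrt a+1$, define the following functions of $j$:
\[
\delta=1-\frac ja,\quad z=\delta\sqrt{\frac{4a}{4-\delta}},\quad \alpha=\frac{4-\delta}{4-2\delta},\quad \ell=(2-\delta)\sqrt{\frac a{4-\delta}},\quad \lambda=\alpha\nu(z).
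\]
Let $\phi_j(b)=\ell^{-1/2}\Phi_z((j-b)/\ell)$ for $b\in\Omega_j$. We use three scales,
\[
L=\ell Z^{-1/3},\qquad g=Z^{-4/3},\qquad \rho=\frac1{Z\sqrt a}.
\]
They will be the width of $\phi_j$, the relative spectral gap, and the relative error in one step. We attach the subscript $j$ when needed. Note that
\[
L\ge a^{1/3}/C,\qquad \rho\asymp g/L,\qquad |\delta|+1/L=O(\lambda\rho),\qquad \sum_j\rho_j=O(\log a).
\]
By \eqref{decay}, $\|\phi_j\|=1+O(1/L)$ and $\|\phi_{j+1}-\phi_j\|=O(1/L)$.

\begin{lemma}\label{res}
For $1\le j\le a+2\sqrt a$, define $r_j$ and $r_j'$ on $\Omega_j$ by $M_j\phi_j=\lambda(\phi_{j+1}+r_j)$ and $M_j^{\mathsf T}\phi_j=\lambda(\phi_{j-1}+r_j')$. Then $\|r_j\|+\|r_j'\|=O(\rho)$ and
\[
\lambda\ip{\phi_j}{r_j}=\frac{\alpha-1}2+\frac{\delta^2}{2(2-\delta)^2}-\frac{\alpha\nu'(z)}{2\ell}+\frac{B(z)}{\sqrt a}+O\Bigl(\frac{\lambda\rho}L\Bigr).
\]
\end{lemma}
\begin{proof}
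Put $h=j-b$, $\xi=h/\ell$, $F(h)=\ell^{-1/2}\Phi_z(\xi)$ and $W(h)=\alpha((\xi+z)^2/4-1/2)$. Since $p(j)=\alpha\ell^2$, equation \eqref{ode} reads $-p(j)F''+(W-\lambda)F=0$.

Let $f(\delta)=\delta/\sqrt{4-2\delta}$ and $U=af(\delta+h/a)^2=(a-b)^2/(2(a+b))$. Then $u(b)=U-\frac12+U/(a+b)+O(1/a)$. Our parameters satisfy $a(f(\delta)+f'(\delta)h/a)^2=W+\alpha/2$, and $f''(\delta)=\frac14+O(\delta)$. Taylor's formula therefore gives
\begin{equation}\label{uW}
u(b)-W(h)=\frac{\alpha-1}2+\frac{\delta^2}{2(2-\delta)^2}+\frac{(z+\xi)\xi^2}{8\sqrt a}+O\Bigl(\frac{\lambda\rho}L\Bigl(1+\frac hL\Bigr)^4\Bigr).
\end{equation}

Regard $F$ as a smooth function of $h$ and $j$. By \eqref{decay}, up to powers of $1+h/L$, each $h$-derivative gains a factor $1/L$ and each $j$-derivative gains a factor $\rho$. Also $W-\lambda=O(\lambda g(1+h/L)^2)$ and $p(b)=p(j)-h/2$. Hence
\[
\lambda r_j(b)=\frac h2F''+(W-\lambda)F'+(u-W)F-\lambda\,\partial_jF+O\bigl(\lambda\rho L^{-3/2}\E^{-h/2L}\bigr).
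\]
Each of the four main terms is $O(\lambda\rho L^{-1/2}\E^{-h/2L})$. The left end of $\Omega_j$ adds a negligible error, since $h/L\ge a^{1/6}/C$ there. This bounds $r_j$. The same expansion applied to $(M_j^{\mathsf T}\phi_j)(b)=-\Delta(p\phi_j)(b)+u(b+1)\phi_j(b+1)$ bounds $r_j'$.

Now multiply by $F$ and replace the sum over $h$ by an integral, at a cost $O(\lambda\rho/L)$. Normalization gives $\int F\partial_jF=0$. By \eqref{HF}, $\int(W-\lambda)FF'=-\frac12\int W'F^2=-\alpha\nu'/(2\ell)$. The other two terms are evaluated by \eqref{uW} and \eqref{B}, using $\ell=\sqrt a(1+O(\delta))$.
\end{proof}

\begin{lemma}\label{gap}
For large $a$ and $1\le j\le a+2\sqrt a$, every vector $\chi$ on $\Omega_j$ that is orthogonal to $\phi_{j-1}$ satisfies $\ip{M_j\chi}\chi\ge\lambda(1+g/C)\|\chi\|^2$.
\end{lemma}
\begin{proof}
Otherwise there is a sequence of triples $(a,j,\chi)$ with $a\to\infty$, $\|\chi\|=1$, $\chi\perp\phi_{j-1}$ and $\ip{M_j\chi}\chi\le\lambda+o(\lambda g)$. Pass to a subsequence along which $\delta$ and $z$ converge, allowing $z\to\infty$. Put $y=(j-b)/L$ and let $V(y)$ be the limit of $zy/(2Z)+Z^{-4/3}y^2/4$. Let $E_1<E_2$ be the lowest Dirichlet eigenvalues of $-\partial_y^2+V$ on $y>0$, and let $\Phi$ be its normalized ground state.

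Subtract $\lambda$ from \eqref{form} and divide by $p(j)/L^2\asymp\lambda g$. By \eqref{uW}, the potential tends to $V-E_1$ locally uniformly. By convexity it is at least $y/C-C$ everywhere. The weights of the first sum, divided by $p(j)$, tend locally uniformly to a constant $\sigma\in[\frac12,1]$, with $\sigma=1$ if $\delta\to0$. So the rescaled linear interpolations of $\chi$ are bounded in $H_0^1$ and tight in $L^2$. A subsequence converges in $L^2$ to a unit vector $\chi_\infty\perp\Phi$ with
\[
Q(\chi_\infty):=\int(\sigma\chi_\infty'^2+V\chi_\infty^2)\le E_1.
\]
This is impossible if $\sigma=1$.

If $\sigma<1$, then $z\to\infty$ and $V=y/2$. The eigenvalues of $Q$ are then $\sigma^{1/3}E_i$, and $E_2/E_1>1.7$ is the ratio of the first two Airy zeros. By Ky Fan's principle \cite{Fan}, the values of $Q$ at two orthonormal vectors add up to at least the sum of its two lowest eigenvalues. Thus $2E_1\ge Q(\chi_\infty)+Q(\Phi)\ge2^{-1/3}\cdot2.7E_1$, a contradiction.
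\end{proof}

\subsection{The product of the transfer matrices}

Let $S_m=\sum_{j=1}^m(\log\lambda_j+\ip{\phi_j}{r_j})$.

\begin{proposition}\label{adiab}
If $|m-a|\le2\sqrt a$, then, uniformly over vectors $f$ on $\Omega_{m+1}$,
\[
(T_1\cdots T_mf)(0)=\sqrt{3/a}\;\E^{-S_m}\bigl(\ip{\phi_m}f+o(\|f\|)\bigr).
\]
\end{proposition}
\begin{proof}
Let $\psi_{m+1}=f$ and $\psi_j=T_j\psi_{j+1}$. Write $\psi_j=\beta_j\phi_j+\chi_j$ with $\chi_j\perp\phi_{j-1}$. Pairing the equation $M_j\psi_j=\psi_{j+1}$ with $\phi_j$ gives
\begin{equation}\label{one}
\beta_{j+1}=\lambda_j\Bigl(\beta_j+\frac{\beta_j\ip{\phi_j}{r_j}+\ip{r_j'}{\chi_j}}{\ip{\phi_j}{\phi_{j+1}}}\Bigr).
\end{equation}
On $\Omega_j$ we have $M_j\chi_j=\chi_{j+1}+(\beta_{j+1}-\lambda_j\beta_j)\phi_{j+1}-\lambda_j\beta_jr_j$. So Lemmas \ref{res} and \ref{gap} give
\begin{equation}\label{two}
\lambda_j(1+g_j/C)\|\chi_j\|\le\|M_j\chi_j\|\le\|\chi_{j+1}\|+O(\lambda_j\rho_j)(|\beta_j|+\|\chi_j\|).
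\end{equation}

By linearity we may assume $\beta_{m+1}=1$ and $\|\chi_{m+1}\|\le1$. Put $t_j=\|\chi_j\|/\beta_j$ and recall that $\rho_j=O(a^{-1/3}g_j)$. Downward induction using \eqref{one} and \eqref{two} shows that $\beta_j>0$, $t_j\le1$ and $(1+g_j/C)t_j\le t_{j+1}+O(\rho_j)$. Hence
\[
t_j\le O(a^{-1/3})+\prod_{i=j}^m(1+g_i/C)^{-1}.
\]
The sum over $j$ of $g_j$ times this product telescopes and is $O(1)$. So $\sum_j\rho_j(t_j+1/L_j)=o(1)$, and \eqref{one} gives $\beta_j\sim\exp(S_{j-1}-S_m)$ uniformly in $j$.

It remains to pass from norms to the single coordinate $\psi_1(0)$. Let $J=\lfloor a^{2/5}\rfloor$. For $j\le J+1$ we have $t_j=O(a^{-1/3})$, $\lambda_j\asymp a$ and $\rho_j\asymp1/a$, and $u(b)\ge\lambda_j-O(a^{1/3})$ for $b\le j$. Choose $j\le J$ with $t_{j+1}-t_j\le Ca^{-1/3}/J$. By \eqref{form} and \eqref{two},
\[
\frac a5\sum_b(\chi_j(b+1)-\chi_j(b))^2\le\beta_j^2\Bigl(\lambda_jt_j\bigl(t_{j+1}-t_j+C/a\bigr)+Ca^{1/3}t_j^2\Bigr)\le C\beta_j^2a^{1/3}/J.
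\]
With $d_i(b)=i-b$, this implies $|\chi_j|\le C\beta_ja^{-8/15}d_j$.

Now restrict to $b\ge0$ and let $i<j$. There $M_id_i=u\,d_{i+1}$, so positivity gives $\lambda_iT_id_{i+1}\le(1+Ca^{-2/3})d_i$. Also $\lambda_iT_i\phi_{i+1}=\phi_i-\lambda_iT_ir_i$ and $|r_i|\le Cd_{i+1}/a$. Therefore
\[
\lambda_1\cdots\lambda_{j-1}\psi_1(0)=\beta_j\bigl(\phi_1(0)+O(J/a)+O(a^{-8/15})\bigr).
\]
By \eqref{HF}, $\phi_1(0)^2\sim\nu'(z_1)/\ell_1^3\sim3/a$, so both errors are negligible. Finally, $\lambda_1\cdots\lambda_{j-1}\sim\E^{S_{j-1}}$.
\end{proof}

\begin{proposition}\label{Ak}
If $k=a+O(a^{1/4})$, then
\[
A_k(1/a)\sim C_0\Bigl(\frac{2a}\pi\Bigr)^{1/4}\exp\Bigl(\Psi(a)+\frac{(k-a)^2}{\sqrt{2\pi a}}\Bigr).
\]
\end{proposition}
\begin{proof}
For $j<a$ we have $\lambda=\E^{N(z)}a\delta^2/(4-2\delta)$. Near $j=a$ we have $\log\lambda=\nu'(0)z+O(z^2+|\delta|)$. Since $\partial_j^2\log\lambda=O(\rho^2)$, the trapezoidal rule gives
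\[
\sum_{j=1}^k\log\lambda_j=a\log\frac a{8\E}+a\int_0^1N\,d\delta-\frac12\log\frac a2-\frac{(k-a)^2}{\sqrt{2\pi a}}+o(1).
\]
We split the range at $z=X$, that is, at $\delta_X=X/\sqrt a-X^2/(8a)+O(a^{-3/2})$. Write $\approx$ for equality up to an error that vanishes when first $a\to\infty$ and then $X\to\infty$. We have $\sqrt a\,d\delta=(1-z/(4\sqrt a)+O(z^2/a))\,dz$. For $z>X$ we integrate the two main terms of \eqref{Nexp} exactly in $\delta$, the first one by parts. This gives
\begin{align*}
a\int_0^{\delta_X}N\,d\delta&\approx\sqrt a\int_0^XN\,dz-\frac{\gamma_0}4-\frac38\kappa X^{2/3}+\frac12\log X,\\
a\int_{\delta_X}^1N\,d\delta&\approx\sqrt a\int_X^\infty N\,dz-\gamma_2a^{1/3}+\frac14\log a+\frac74+\frac38\kappa X^{2/3}-\frac12\log X.
\end{align*}
Lemma \ref{res} and \eqref{B} give
\begin{align*}
\sum_{z_j\le X}\ip{\phi_j}{r_j}&\approx\int_0^X\Bigl(\frac{\nu'}3-\frac z4+\frac{(z^2-8)\nu'}{24\nu}\Bigr)dz\approx-\frac{\gamma_0+7}{12}+\frac23\log2-\frac12\log X,\\
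\sum_{z_j>X}\ip{\phi_j}{r_j}&\approx\int_{\delta_X}^1\Bigl(\frac1{2\delta}+\frac1{2-\delta}-\frac\alpha\delta\Bigr)d\delta\approx-\frac14\log a+\frac12\log2+\frac12\log X.
\end{align*}
In the first line we wrote $\nu'/\nu=N'+2/z$ and integrated by parts. Adding these estimates,
\[
S_k=a\log\frac a{8\E}+\gamma_1a^{1/2}-\gamma_2a^{1/3}-\frac12\log a-\frac{\gamma_0}3+\frac76+\frac53\log2-\frac{(k-a)^2}{\sqrt{2\pi a}}+o(1).
\]

Apply Proposition \ref{adiab} with $m=k$ and $f=1/w$ on $b\ge0$. Stirling's formula gives $1/w(k)\sim\sqrt2(\E/2)^a$. The ratio $w(k)/w(k-h)$ tends to $\E^{-\xi^2/4}$ when $h\sim\xi\sqrt a$, and it has a uniform Gaussian bound. Hence $\ip{\phi_k}f\sim(2a/\pi)^{1/4}/w(k)\asymp\|f\|$, and the result follows.
\end{proof}

\subsection{Extracting coefficients}

\begin{proof}[Proof of Theorem \ref{thm100}]
Let $X_k$ be the random variable with $\Pr(X_k=n)=A_{n,k}k^{-n}/A_k(1/k)$. Put $\mu_k=-k\Psi'(k)$ and $\sigma_k=(2/\pi)^{1/4}k^{3/4}$. Proposition \ref{Ak} with $a=k\E^{-t/\sigma_k}$ shows that the moment generating function of $(X_k-\mu_k)/\sigma_k$ tends to $\E^{t^2/2}$ for every real $t$. So this variable is asymptotically standard normal. To obtain a local limit theorem, we prove that
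\begin{equation}\label{char}
|\mathbb E\,\E^{i\theta X_k}|\le C\exp\bigl(-\sqrt k\min(1,k\theta^2)/C\bigr)\qquad(|\theta|\le\pi).
\end{equation}

Take $a=k$ and work on $b\ge0$. Let $T_j^\theta$ be obtained by replacing $x$ with $x\E^{i\theta}$ in \eqref{G}, keeping $w$ fixed. Then $|T_j^\theta|\le T_j$ entrywise. Put $m=k-\lfloor\sqrt k\rfloor$ and let $m<j\le k$. Let $H_j$ be the part of $T_j$ whose row and column indices both lie in $[j-2\sqrt k,j-\sqrt k]$. Each of its entries is a sum over $\asymp\sqrt k$ consecutive values of $c$, with all terms $\asymp1/k$. Hence $|T_j^\theta|\le T_j-\varepsilon H_j$, where $\varepsilon=\min(1,k\theta^2)/C$.

Let $f=\beta\phi_{j+1}+\chi$ be a nonnegative vector, with $\chi\perp\phi_j$. Here $g_j\asymp1$, so \eqref{one} and \eqref{two} give
\[
\lambda_j^2\|T_jf\|^2\le(1+Ck^{-1/2})\|f\|^2-\|\chi\|^2/C.
\]
Since $\|H_j\|\asymp\|H_j\phi_{j+1}\|\asymp1$, we also have $\|f\|\le C(\|H_jf\|+\|\chi\|)$. As $0\le H_jf\le T_jf$, it follows that
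\[
\|(T_j-\varepsilon H_j)f\|^2\le\|T_jf\|^2-\varepsilon\|H_jf\|^2\le\lambda_j^{-2}(1+Ck^{-1/2}-\varepsilon/C)\|f\|^2.
\]
Use this for the last $k-m$ factors and Proposition \ref{adiab} for the first $m$. Since $\lambda_{m+1}\cdots\lambda_k\asymp\E^{S_k-S_m}$, we obtain \eqref{char}.

Fourier inversion, dominated convergence and Proposition \ref{Ak} now give, as $k\to\infty$ and uniformly in $n$,
\[
A_{n,k}=C_0\,\frac{k^n\E^{\Psi(k)}}{\sqrt{2\pi k}}\Bigl(\exp\Bigl(-\frac{(n-\mu_k)^2}{2\sigma_k^2}\Bigr)+o(1)\Bigr).
\]
For fixed $k$, $A_{n,k}=0$ once $n$ is large. The function $n\log k+\Psi(k)$ is concave for large $k$. Its maximum is at $a_n$, where its second derivative is asymptotic to $-(\log n)/a_n$. So the sum over $k$ is concentrated on $|k-a_n|\le\sqrt{a_n}$, and there $n-\mu_k=O(\sqrt k\log k)=o(\sigma_k)$. Stirling's formula gives the first form of the theorem, and Laplace's method gives the second.
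\end{proof}

\section{Avoiding {\bf 010}: blocks and a second stretched exponential}

\begin{theorem}\label{thm010}
If $a_n$ is defined by $a_n\log(a_n/\E)=n$, then
\[
\log|\I_n(010)|=n\log\frac{a_n}\E+a_n-\sqrt{\frac n{72}}\,\bigl(2\log n+7\log\log n+3\log2-29\bigr)+o(\sqrt n).
\]
\end{theorem}

\subsection{Counting by blocks}

Cut a sequence before each strict left-to-right maximum, and call the pieces \emph{blocks}. This iterates Testart's decomposition around the first maximum \cite{Testart}.

\begin{observation}
An inversion sequence avoids $010$ if and only if every block avoids $010$ and no value occurs in two blocks.
\end{observation}

Let $w_{d,r}$ count the 010-avoiding words of length $d+r+1$ that use exactly the letters $0,\ldots,d$ and begin with $d$. Give a prefix made of whole blocks the \emph{state} $(k,b)$. Here the \emph{level} $k$ is the length minus the number of distinct values, and $b$ is the number of unused values below the maximum. Exactly $k+1$ unused values are small enough to be the next entry. So the next block is specified by the number $c$ of unused values below its first entry, a choice of $d$ of these values, and a word. The initial state is $(0,0)$, and a block of length $d+r+1$ gives the transition
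\begin{equation}\label{rule}
(k,b)\longrightarrow(k+r,c-d)\quad\text{in }\binom cdw_{d,r}\text{ ways},\qquad b\le c\le k.
\end{equation}

For $0<z<1$, put $\Lambda=\log(1/z)$, $\tau=1-z-z\Lambda$ and $\beta_d(z)=\sum_rw_{d,r}z^r/d!$. Note that $\tau'=-\Lambda$ and $\tau\asymp(1-z)^2$. The next lemma rests on a Stieltjes representation of the kind known for the Lambert function \cite{KJCB}.

\begin{lemma}\label{beta}
Let $v(\theta)=1-\theta\cot\theta+\log(\theta/\sin\theta)$ and $J_d(q)=\frac1\pi\int_0^\pi(1+qv(\theta))^{-d-1}d\theta$. Then $\beta_d(z)=\tau^{-d-1}J_d(z/\tau)$.
\end{lemma}
\begin{proof}
We must show that $\sum_rw_{d,r}z^{d+r+1}=\frac{d!}\pi\int_0^\pi(\tau/z+v)^{-d-1}d\theta$. The copies of a new smallest letter form one run, which may be inserted after any letter. So $d$ is raised by the operator $\frac{z^2}{1-z}\partial_z=-\partial/\partial(\tau/z)$, and it suffices to treat $d=0$.

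Put $Y=1/z$. On the curve $W=\theta\cot\theta+i\theta$, $|\theta|<\pi$, we have $W-\log W=1-v(\theta)$ and $\arg W=\theta$. By symmetry, the integral for $d=0$ equals
\[
\frac1{2\pi i}\int\frac{dW}{W(Y-\log Y-W+\log W)}.
\]
The only pole to the right of the curve is $W=Y$. Closing the contour there gives $1/(Y-1)=z/(1-z)$, as required.
\end{proof}

The ratio $v(\theta)/\theta^2$ increases from $\frac12$. So $J_d(q)$ decreases in $q$, while $\sqrt q\,J_d(q)$ increases. Moreover,
\begin{equation}\label{J}
J_d(q)=O((qd)^{-1/2})\quad(d\ge1),\qquad J_d(q)\sim(2\pi qd)^{-1/2}\quad(d,\,qd\to\infty).
\end{equation}
Put $\bar r=dz\Lambda/\tau$. The two monotonicity properties and Taylor's formula for $\log\tau$ give
\begin{equation}\label{mgf}
\log\frac{\beta_d(z\E^\lambda)}{\beta_d(z)}=\lambda\bar r+O\Bigl(\frac{\lambda^2\bar r+|\lambda|}{1-z}\Bigr)\qquad\bigl(|\lambda|\le(1-z)/2\bigr).
\end{equation}

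Let $y(t)$ solve $y-z\log y=1-t$ with $y(0)=1$, so that $y(\tau)=z$. The same contour integral, with $Y=y/z$, shows that $\sum_d\beta_dt^d=1/(y-z)=-y'/y$. Thus $y'=-1-z\sum_d\beta_dt^d$, and all nonconstant coefficients of $y$ are negative. Define $\psi_b(z)=\sum_d(b)_dx^d[t^d]y$. Since $\sum_b\psi_b(at)^b/b!=\E^{at}y(t)$, we obtain
\begin{equation}\label{psi}
\psi_c-\psi_{c+1}=\sum_dx^{d+1}(c)_d\beta_d\psi_{c-d},\qquad z\le y(xb)\le\psi_b\le1\quad(b\le a\tau).
\end{equation}
Sum the first relation over $b\le c\le k$ and iterate along \eqref{rule}. This gives the formal identity
\begin{equation}\label{lambert}
\sum_{n,k\ge0}D_{n,k}\,x^{n-k}z^k\,\psi_{k+1}(z)=1,
\end{equation}
where $D_{n,k}$ counts the $e\in\I_n(010)$ of level $k$.

\subsection{Weighting the levels}

We choose a weight $z_k$ for each level so that the possible next blocks have total weight close to 1. Fix $\eta$ with $0<|\eta|<1$. We take $\eta>0$ for the lower bound and $\eta<0$ for the upper bound. Put $T_0=\frac12\log a$ and $T_1=(\log a)^{1/4}$, and define functions of $z$ by
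\[
R=\sqrt{\frac a{1-z}},\qquad \zeta=zR,\qquad \rho=\sqrt{az\Lambda},\qquad T=\max(\log\zeta,T_1).
\]
Let $s$ be the large root of $s^2-3\log s=T+\eta$, and let $j(z)=a\tau+as/R$. For $0<z\le1-a^{-3/10}$ we have $s\to\infty$ and $s\le\sqrt{\log a}$, and differentiation gives
\[
\frac{dj}{d\log z}=-\rho^2\bigl(1+O(\E^{-T_1})\bigr).
\]
Let $j_0\sim a^{2/5}$ be an integer. For $k\ge j_0$, define $z_k$ in this range by $j(z_k)=k$, with $z_k=0$ if $k\ge j(0^+)$. Put $P_k=\prod_{j_0<i\le k}az_i$.

Suppose that $j_0\le k\le a$ and $z=z_k$. Then $1-z\ge a^{-3/10}$ and $1-\tau\ge s/R$. It follows that
\begin{equation}\label{sizes}
\tau R\asymp\sqrt a(1-z)^{3/2}\ge a^{1/20},\qquad \rho(1-z)\ge a^{1/20}/C,\qquad z\Lambda R(1-z)\ge1/C.
\end{equation}
Over the next $\rho\log^2a$ levels, $\rho$ and $R$ therefore change by factors $1+O(a^{-1/30})$. Hence, for $1\le r\le\rho\log^2a$,
\begin{equation}\label{gauss}
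\log(z/z_{k+r})\sim r/\rho^2,\qquad z_{k+1}\cdots z_{k+r}\sim z^r\exp(-r^2/2\rho^2).
\end{equation}

\begin{lemma}\label{prod}
Let $E(a)=\sqrt{aT_0}\,\bigl(\frac23T_0+\frac32\log T_0+2\log2-5\bigr)$. Then
\[
\log P_{\lfloor a\rfloor}=a\log a-2a+E(a)+(\eta+o(1))\sqrt{aT_0}.
\]
\end{lemma}
\begin{proof}
Write $\log(1/z_i)=\int_{z_i}^1dz/z$ and interchange the sum and the integral. Since $\int_0^1(1-\tau)\,dz/z=2$,
\[
\log P_{\lfloor a\rfloor}=a\log a-2a+a\int_0^1\min(1-\tau,s/R)\frac{dz}z+O(a^{2/5}\log a).
\]
Let $z_*$ be the point where $\log\zeta=T_1$. For $z\le z_*$ we have $s=O(\sqrt{T_1})$, so
\begin{equation}\label{small}
a\int_0^{z_*}\min(1-\tau,s/R)\frac{dz}z=O(\sqrt a\,T_1^{3/2})=o(\sqrt{aT_0}).
\end{equation}
The remaining part is $\sqrt a\int_{z_*}^1s\sqrt{1-z}\,dz/z$. Replacing $T$ by $\log(z\sqrt a)$ changes it by $O(\sqrt a)$. We have $s=\sqrt T+(3\log T+2\eta+o(1))/(4\sqrt T)$. Without the factor $\sqrt{1-z}$, the integral is therefore
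\[
\tfrac23T_0^{3/2}+\sqrt{T_0}\,\bigl(\tfrac32\log T_0-3+\eta+o(1)\bigr).
\]
Since $\int_0^1(\sqrt{1-z}-1)\,dz/z=2\log2-2$, that factor adds $\sqrt{T_0}\,(2\log2-2+o(1))$ by dominated convergence.
\end{proof}

At level $k$, give the transition \eqref{rule} the weight
\[
V(c,d,r)=x^{d+r+1}\binom cdw_{d,r}\frac{P_{k+r}}{P_k}=x^{d+1}\binom cdw_{d,r}\,z_{k+1}\cdots z_{k+r}.
\]

\begin{lemma}\label{block}
Let $j_0\le k\le a$ and $z=z_k$. Write $c=k-ta/R$, $d=m\tau R$ and $J_d=J_d(z/\tau)$. Then
\begin{equation}\label{up}
\sum_rV(c,d,r)\le(1+o(1))\frac{J_d}{a\tau}\exp\Bigl(m\Bigl(s-t+\frac1{\log a}\Bigr)-\frac{m\min(m,\log a)}2\Bigr).
\end{equation}
If $0\le t\le1$ and $|m-s|\le\sqrt s$, then
\begin{equation}\label{low}
\sum_{0.9\bar r\le r\le\rho\log a}V(c,d,r)\sim\frac{J_d}{a\tau}\exp\Bigl(m(s-t)-\frac{m^2}2\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
Put $\vartheta=z\Lambda/(1-z)$, so that $\tau/(1-z)=1-\vartheta$ and $\bar r/\rho=m\sqrt\vartheta$. The inequality $1+u\le\E^u$ gives
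\[
\frac{(c)_d}{(a\tau)^d}\le\exp\Bigl(m(s-t)-\frac{(1-\vartheta)m^2}2+\frac{mR}{2a}\Bigr).
\]
By \eqref{sizes}, the two sides are asymptotically equal when $m,t\le\log a$.

Let $\mu=\sqrt\vartheta\min(m,\log a)$. By \eqref{gauss} and the monotonicity of the $z_i$, for every $r$,
\[
z_{k+1}\cdots z_{k+r}\le(1+o(1))\,z^r\exp(\mu^2/2-\mu r/\rho).
\]
Summing over $r$ and applying \eqref{mgf} with $\lambda=-\mu/\rho$ proves \eqref{up}.

For \eqref{low}, choose $r$ at random with probability proportional to $w_{d,r}z^r$. Markov's inequality and \eqref{mgf} with $\lambda=\pm a^{1/100}/\rho$ show that $|r-\bar r|\le a^{-1/200}\rho$ with probability $1-o(1)$. Taking $\lambda=-(1-z)/C$ shows that $r\ge0.9\bar r$ with probability $1-o(1)$, because $\bar r(1-z)\ge m/C\to\infty$. On these events, the last factor in \eqref{gauss} is $(1+o(1))\E^{-\vartheta m^2/2}$.
\end{proof}

\subsection{The lower bound}

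Let $\eta>0$ and $a=a_n$. Call a block at level $k<a$ \emph{typical} if its parameters lie in the ranges of \eqref{low}. We have $dz/\tau=m\zeta\le m\E^T$. By \eqref{J} and the monotonicity of $J_d$, the typical blocks at any level $j_0\le k<a$ have total weight at least
\[
(1-o(1))\int_{|m-s|\le\sqrt s}\int_0^1\frac{\E^{m(s-t)-m^2/2}}{\sqrt{2\pi m\E^T}}\,dt\,dm\sim\frac{\E^{s^2/2}}{s^{3/2}\E^{T/2}}=\E^{\eta/2}>1.
\]
After a typical block, the new state $(k',b')$ satisfies $k'-b'\ge d+r\ge0.9ma/R$. So every typical block at level $k'$ is allowed to follow it.

Start with $j_0+1$ zeros, in state $(j_0,0)$, and append typical blocks until the level is at least $a$. The resulting sequences have total weight at least 1. For the last block, $\rho^2\le a(1-\tau)=a-k+as/R\le\rho\log a+s\sqrt a$. So the final level exceeds $a$ by at most $a^{1/4+o(1)}$. Writing $|e|$ for the length, we conclude that these sequences satisfy
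\[
\sum_ex^{|e|}\ge\exp(-O(a^{2/5}\log a))/P_{\lfloor a\rfloor}.
\]

By \eqref{gauss} and $r\ge0.9\bar r$, a typical block has length at most $1.2a\log(z_k/z_{k+r})$. The final value of $z$ is $a^{-1/2+o(1)}$, so $|e|\le0.7a\log a<n$. Extend $e$ to length $n$ by appending unused values. This creates no 010, and there are at least $a$ choices for each entry. Keeping only the best value of $|e|$, we obtain
\begin{equation}\label{lower}
|\I_n(010)|\ge a^n\exp(-O(a^{2/5}\log a))/P_{\lfloor a\rfloor}.
\end{equation}

\subsection{The upper bound}

Let $\eta<0$. To bound $D_{n,K}$ for large $K$, take $j_0=\lceil K^{2/5}\rceil$ and $a=K+j_0+2$. Raising all levels by $j_0$ only relaxes \eqref{rule}. So it suffices to bound the paths from $(j_0,0)$ to level $a-2$.

Let $k_*$ be the last level with $z_k\ge z_*$, so that $a-k_*=a^{1/2+o(1)}$. For $k\le k_*$, put $G_k(b)=\E^{-\varepsilon b}$, where $\varepsilon=1/(\sqrt a\log a)$. Divide $(k_*,a-2]$ into intervals of length $\lceil a^{1/4}\rceil$, the last possibly shorter. On the $i$th interval, with right end $k'$, redefine $z_k$ by $a\tau(z_k)=k'+1$ and put $G_k(b)=\E^{-\varepsilon a}a^{-2i}\psi_b(z_k)$.

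This change only lowers the $z_k$, so \eqref{up} remains true for $k\le k_*$. It alters $\log P_{a-2}$ by at most the quantity \eqref{small} plus $O(a^{1/4}\log a)$. Thus $\log P_{a-2}$ still has the expansion in Lemma \ref{prod}. The $z_k$ remain weakly decreasing and are at least $a^{-2}$. So \eqref{psi} gives $G_{k+r}(b)\le G_k(b)$ and $G_k(b)\ge\E^{-O(\sqrt a)}$ for $b\le k$. We claim that
\begin{equation}\label{super}
\sum_{c=b}^k\sum_d\sum_{r\le a-2-k}V(c,d,r)\,G_k(c-d)\le G_k(b).
\end{equation}

For $k>k_*$, we have $\sum_rV\le x^{d+1}(c)_d\beta_d(z_k)$. The sum then telescopes by \eqref{psi}, and the claim follows from $\psi_{k+1}\ge0$.

For $k\le k_*$, divide \eqref{super} by $G_k(b)$. The terms with $d=0$ contribute at most $x(1+1/\varepsilon)/(1-z)=o(1)$. For the others, use \eqref{up} together with
\[
\varepsilon d\le\frac m{\log a},\qquad \sum_{c=b}^k\E^{-mt-\varepsilon(c-b)}\le1+\min\Bigl(\frac a{mR},\frac1\varepsilon\Bigr).
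\]
By \eqref{J}, the terms with $0<m\le s/4$ contribute at most
\[
C\E^{s^2/4}\int_0^\infty\min\Bigl(\frac1m,\frac R{a\varepsilon}\Bigr)\frac{dm}{\sqrt{\zeta m}}=\zeta^{1/4+o(1)}\Bigl(\frac{\log a}{z\sqrt a}\Bigr)^{1/2}.
\]
This is $o(1)$, because $\E^{T_1}\le\zeta\le C(z\sqrt a)^{1.3}$. The terms with $m>s/4$ contribute at most
\[
(1+o(1))\int_{s/4}^\infty\frac{\E^{ms-m^2/2}}{m\sqrt{2\pi\zeta m}}\,dm+o(1)=\E^{\eta/2}+o(1).
\]
Since $\eta<0$, this proves \eqref{super}.

Iterate \eqref{super}, and sum over the at most $n$ possible numbers of blocks. The result is
\begin{equation}\label{upper}
D_{n,K}\le n\,a^n\,\E^{O(\sqrt a)}/P_{a-2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm010}]
Bounded values of $K$ contribute $\E^{O(n)}$, since $D_{n,K}\le n^{2K}(K+1)^n$. The function $F(a)=n\log a-a\log a+2a$ has its maximum $n\log(a_n/\E)+a_n$ at $a_n$, and $F''\le-1/(2n)$ for $a\le2n$. By \eqref{upper} and Lemma \ref{prod}, the levels $K$ with $|a-a_n|>n^{4/5}$ are therefore negligible. For the other levels, $E(a)=E(a_n)+o(\sqrt n)$. Combining \eqref{lower} and \eqref{upper}, and letting $\eta\to0$ from either side, gives
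\[
\log|\I_n(010)|=F(a_n)-E(a_n)+o(\sqrt n).
\]
At $a=a_n$ we have $aT_0=(n+a)/2$ and $2T_0=\log n-\log\log n+o(1)$. Hence
\[
E(a_n)=\sqrt{n/2}\,\bigl(\tfrac13\log n+\tfrac76\log\log n+\tfrac12\log2-\tfrac{29}6+o(1)\bigr),
\]
which is the stated term.
\end{proof}

\section{Concluding remarks}

The avoidance sequences of 011, 010 and 100 have asymptotically equal $n$th roots. Theorems \ref{thm100} and \ref{thm010} show that their logarithms separate at the scale $n/\log n$, as recorded in Table \ref{tab}.

We have not obtained an asymptotic equivalent for $|\I_n(010)|$. Our method would require a more accurate count of the blocks, particularly where $z\sqrt a$ is bounded and at the very first levels. It would also be interesting to derive Theorem \ref{thm100} directly from \eqref{charlier}, and to know whether $\gamma_0$ and $\gamma_1$ have closed forms.

\begin{thebibliography}{10}

\bibitem{BB} N. Britt and N. Beaton. Completing the enumeration of inversion sequences avoiding triples of relations. \emph{Discrete Math. Theor. Comput. Sci.}, 28(1), 2026. arXiv:2512.21943.

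\bibitem{CMSW} S. Corteel, M. A. Martinez, C. D. Savage, and M. Weselcouch. Patterns in inversion sequences I. \emph{Discrete Math. Theor. Comput. Sci.}, 18(2):\#2, 2016.

\bibitem{EFW} A. Elvey Price, W. Fang, and M. Wallner. Compacted binary trees admit a stretched exponential. \emph{J. Combin. Theory Ser. A}, 177:105306, 2021.

\bibitem{Fan} K. Fan. On a theorem of Weyl concerning eigenvalues of linear transformations I. \emph{Proc. Nat. Acad. Sci. USA}, 35:652--655, 1949.

\bibitem{KJCB} G. A. Kalugin, D. J. Jeffrey, R. M. Corless, and P. B. Borwein. Stieltjes and other integral representations for functions of Lambert $W$. \emph{Integral Transforms Spec. Funct.}, 23:581--593, 2012.

\bibitem{Kato} T. Kato. On the adiabatic theorem of quantum mechanics. \emph{J. Phys. Soc. Japan}, 5:435--439, 1950.

\bibitem{KMY} I. Kotsireas, T. Mansour, and G. Y\i ld\i r\i m. An algorithmic approach based on generating trees for enumerating pattern-avoiding inversion sequences. \emph{J. Symbolic Comput.}, 120:102231, 2024.

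\bibitem{MS} T. Mansour and M. Shattuck. Pattern avoidance in inversion sequences. \emph{Pure Math. Appl.}, 25(2):157--176, 2015.

\bibitem{Pantone} J. Pantone. The enumeration of inversion sequences avoiding the patterns 201 and 210. \emph{Enumer. Combin. Appl.}, 4(4):\#S2R25, 2024.

\bibitem{Testart} B. Testart. Completing the enumeration of inversion sequences avoiding one or two patterns of length 3. \emph{Electron. J. Combin.}, 32(4):\#P4.46, 2025.

\end{thebibliography}
\end{document}
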